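\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pw}{p^{\mathrm{w}}(x,hD)}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title[The defect measure of sampled white noise]{An elementary computation of the defect measure of sampled white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Stefanov and Tindel on the semiclassical defect measure of interpolated white noise. We write the interpolated noise as an average of translates of one delta expansion, and pass to the limit before averaging. This leaves one Riemann sum and one variance bound, and needs neither sampling theory nor pseudo-differential calculus. The same proof allows the interpolation kernel to be any finite measure. As by-products, we obtain a rate of convergence and the case of the sinc interpolation.
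\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to compute, by elementary means, the power spectrum of the noise which discrete measurements bring into a linear inverse problem
\begin{equation}
Af=g,
\end{equation}
with $A$ an elliptic Fourier integral operator such as the Radon transform. By linearity, additive noise can be studied on its own. One places independent centered random numbers of variance $\sigma^2$ on a grid of step $sh$ in a bounded domain of $\R^n$, and interpolates them with a kernel $\chi$. The question is how the energy of the result is distributed in phase space, in a single experiment, as $h\to0$.

Stefanov and Tindel \cite[Theorem~4.1]{ST} proved that when $\hat\chi\in C_0^\infty$, or when $\chi$ is the Dirac delta, this distribution converges weakly, in mean square, to
\begin{equation}\label{answer}
\sigma^2s^n|\hat\chi(s\xi)|^2\,\frac{\dd x\,\dd\xi}{(2\pi)^n}.
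\end{equation}
They single this out as their main technical result, and it is the theorem we prove here. From it, they derive the spectrum of the noise in the reconstruction by Egorov's theorem, a deterministic step which we do not revisit.

The proof in \cite{ST} works in an orthonormal basis of sinc functions. The test operator is composed on both sides with Fourier multipliers determined by $\chi$. The composition is analyzed by the symbol calculus, the $L^2$ boundedness theorem, and the formulas for the trace and the Hilbert--Schmidt norm of a pseudo-differential operator. When $\supp\hat\chi$ leaves the Nyquist box, the relevant sinc functions no longer form a basis, and a separate approximation restores the missing terms of the trace. A further reduction handles the delta kernel.

Two observations let us do without all of this. The first is to regard $\chi$ as a measure. The interpolated noise is then an average of translates of the delta expansion of the samples, and the two cases of the theorem become one. The second is to let $h\to0$ for each pair of translates, before averaging. At that stage $\chi$ is absent, so band limits play no role, and the expected value is a Riemann sum. The kernel returns only at the end, where it is integrated against an exponential and produces $|\hat\chi|^2$. This also covers the compactly supported kernels used in practice.

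\begin{example}
Linear interpolation on the line corresponds to $\chi(x)=\max(1-|x|,0)$. Here $\hat\chi$ does not have compact support, so the theorem in \cite{ST} does not apply. By Theorem~\ref{thm} below, \eqref{answer} is still correct, with $|\hat\chi(s\xi)|^2=\sin^4(s\xi/2)/(s\xi/2)^4$.
\end{example}

The closest earlier work is \cite{ST}, and we know of no other proof of its theorem. We keep two of its ingredients. One is the second moment estimate for a quadratic form in independent variables, which is classical, see, e.g., \cite{Whittle}. The other is the integral formula for the coefficients of that form. It appears in \cite[Lemma~4.2]{ST}, where it serves only to compare neighboring diagonal entries. Both are derived below. The semiclassical setting for sampling is that of \cite{S}. For deterministic sequences, Maci\`a \cite{Macia} showed that interpolation multiplies Wigner measures by $|\hat\chi|^2$, and he already treated the delta as one kernel among others. For time series, limit theorems for a discrete Wigner function, the pre-periodogram, were proved by Dahlhaus and Polonik \cite{DP}. The expected Wigner function is used as a power spectrum by Colin de Verdi\`ere \cite{CdV}. A different question, the Gaussian limit of the reconstruction error at the scale of the grid, is studied in \cite{AKW,K}. We use none of these results in the proofs.

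Section~\ref{sec_prel} recalls the Weyl quantization, and section~\ref{sec_int} describes the interpolation. In section~\ref{sec_noise} we state and prove the theorem, and then deduce the rate of convergence and the sinc case.

\section{Preliminaries on the Weyl quantization}\label{sec_prel}

We fix a bounded open set $\Omega\subset\R^n$ and $s>0$. The step of the grid is
\[
\eps:=sh\in(0,1].
\]
We write $\langle z\rangle=(1+|z|^2)^{1/2}$, and $\|\cdot\|$ is the norm in $L^2(\R^n)$. For a finite complex Borel measure $\chi$ on $\R^n$, $|\chi|$ is its total variation measure, and $\hat\chi(\xi)=\int e^{-\ii u\cdot\xi}\,\dd\chi(u)$. Integrable functions are identified with measures.

For $p\in C_0^\infty(T^*\Omega)$, the Weyl quantization is defined by
\[
\pw f(x)=(2\pi h)^{-n}\iint e^{\ii(x-y)\cdot\xi/h}\,p\Big(\frac{x+y}2,\xi\Big)f(y)\,\dd y\,\dd\xi,
\]
see \cite{Z}. A family $f_h$ has defect measure $\mu$ on $T^*\Omega$ if $(\pw f_h,f_h)\to\int p\,\dd\mu$ for all such $p$. Set
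\begin{equation}\label{a}
a(x,z)=\Big(\frac{s}{2\pi}\Big)^n\int e^{\ii sz\cdot\xi}p(x,\xi)\,\dd\xi.
\end{equation}
This is a Schwartz function which vanishes for $x$ outside a compact subset of $\Omega$. In particular,
\begin{equation}\label{decay}
|a(x,z)|\le C\langle z\rangle^{-n-1}.
\end{equation}
Performing the $\xi$ integration in the definition of $\pw$, we get
\begin{equation}\label{form}
(\pw f,f)=\eps^{-n}\iint a\Big(\frac{x+y}2,\frac{x-y}{\eps}\Big)\,\dd\bar f(x)\,\dd f(y)
\end{equation}
for every finite measure $f$. The left-hand side is the $L^2$ product if $f\in L^1\cap L^2$, and the distributional pairing in general.

\section{Interpolation as an average of translates}\label{sec_int}

Let $K(h)=\{k\in\Z^n;\ \eps k\in\Omega\}$. Since $\Omega$ is bounded,
\begin{equation}\label{count}
\eps^n\,\#K(h)\le C.
\end{equation}
Given real samples $\bm f_k$, $k\in K(h)$, their delta expansion and their interpolation with a function $\chi$ are
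\begin{equation}\label{two}
f_h^\delta(x)=\eps^n\sum_{k\in K(h)}\bm f_k\,\delta(x-\eps k),\qquad
f_h(x)=\sum_{k\in K(h)}\bm f_k\,\chi\Big(\frac{x-\eps k}{\eps}\Big).
\end{equation}
For an arbitrary finite complex measure $\chi$, we define $f_h=\int f_h^\delta(\cdot-\eps u)\,\dd\chi(u)$. In other words, $f_h$ is the finite measure for which
\begin{equation}\label{fh}
\int\phi\,\dd f_h=\eps^n\sum_{k\in K(h)}\bm f_k\int\phi(\eps(k+u))\,\dd\chi(u)
\end{equation}
for all bounded continuous $\phi$. If $\chi=\delta$, this is $f_h^\delta$. If $\chi\in L^1$, in particular if $\hat\chi\in C_0^\infty$, the substitution $x=\eps(k+u)$ shows that it is the function $f_h$ in \eqref{two}.

\section{White noise and its defect measure}\label{sec_noise}

\subsection{The noise model}
From now on the samples are random. They may depend on $h$, although we do not indicate this in the notation.

\begin{hypothesis}\label{hyp}
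For each $h$, the $\bm f_k$, $k\in K(h)$, are independent real random variables with
\[
\E\bm f_k=0,\qquad \E\bm f_k^2=\sigma^2,\qquad \E\bm f_k^4\le M,
\]
where $\sigma$ and $M$ do not depend on $k$ or $h$.
\end{hypothesis}

In \cite[Theorem~4.1]{ST}, the samples are in addition identically distributed. We denote the mean square norm by $\|X\|_\PP=(\E|X|^2)^{1/2}$.

\subsection{Computing the measure}
Parts (a) and (b) of the next theorem are the two assertions of \cite[Theorem~4.1]{ST}.

\begin{theorem}\label{thm}
Assume Hypothesis~\ref{hyp}. Let $\chi$ be a finite complex measure on $\R^n$, and define $f_h$ by \eqref{fh}. Then for every $p\in C_0^\infty(T^*\Omega)$,
\begin{equation}\label{limit}
(\pw f_h,f_h)\longrightarrow\frac{\sigma^2s^n}{(2\pi)^n}\iint p(x,\xi)\,|\hat\chi(s\xi)|^2\,\dd x\,\dd\xi
\end{equation}
in mean square, as $h\to0+$. In particular,

(a) \eqref{limit} holds for $f_h^\delta$, with $\hat\chi=1$;

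(b) \eqref{limit} holds for the function $f_h$ in \eqref{two} whenever $\hat\chi\in C_0^\infty$, regardless of the size of $\supp\hat\chi$.
\end{theorem}

\begin{proof}
Insert \eqref{fh} in \eqref{form}, with $x=\eps(k+u)$ and $y=\eps(l+v)$. This gives
\begin{equation}\label{avg}
(\pw f_h,f_h)=\iint X_h(u,v)\,\dd\bar\chi(u)\,\dd\chi(v),
\end{equation}
where
\[
X_h(u,v)=\eps^n\sum_{k,l\in K(h)}a_{kl}\,\bm f_k\bm f_l,\qquad
a_{kl}=a\Big(\frac\eps2(k+l+u+v),\,k-l+u-v\Big).
\]
We find the limit of $X_h(u,v)$ for fixed $(u,v)$, and then integrate it. The constants $C$ below are independent of $h$, $u$ and $v$.

\smallskip\noindent
\textit{Step 1: The mean.}
Since $\E(\bm f_k\bm f_l)=\sigma^2\delta_{kl}$,
\begin{equation}\label{mean}
\E X_h(u,v)=\sigma^2\eps^n\sum_{k\in K(h)}a\Big(\eps k+\frac\eps2(u+v),\,u-v\Big),
\end{equation}
and $|\E X_h|\le C$ by \eqref{count}. The function $a(\cdot,u-v)$ has compact support in $\Omega$. For fixed $(u,v)$ and small $h$, we may therefore let $k$ run over all of $\Z^n$. Then \eqref{mean} is a Riemann sum, and
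\[
\E X_h(u,v)\longrightarrow X_0(u,v):=\sigma^2\int a(x,u-v)\,\dd x .
\]

\smallskip\noindent
\textit{Step 2: The variance.}
The centered products $Y_{kl}=\bm f_k\bm f_l-\sigma^2\delta_{kl}$ satisfy $\E Y_{kl}^2\le M$, and $\E(Y_{kl}Y_{k'l'})=0$ unless $\{k,l\}=\{k',l'\}$. Indeed, if, say, $k\notin\{k',l'\}$, then $Y_{k'l'}$ does not involve $\bm f_k$, while the expectation of $Y_{kl}$ with respect to $\bm f_k$ alone is zero. Next, by \eqref{decay},
\[
\sum_l|a_{kl}|^2\le C\sup_{z\in[0,1]^n}\sum_{m\in\Z^n}\langle z+m\rangle^{-2n-2}\le C
\]
for all $k$. Together with \eqref{count}, this yields
\begin{equation}\label{var}
\|X_h-\E X_h\|_\PP^2=\eps^{2n}\,\E\Big|\sum_{k,l\in K(h)}a_{kl}Y_{kl}\Big|^2
\le2M\eps^{2n}\sum_{k,l\in K(h)}|a_{kl}|^2\le C\eps^n .
\end{equation}

\smallskip\noindent
\textit{Step 3: Averaging.}
By Steps 1 and 2, $\|X_h(u,v)-X_0(u,v)\|_\PP$ is uniformly bounded and tends to zero for each $(u,v)$. Minkowski's inequality and dominated convergence give
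\begin{equation}\label{mink}
\Big\|\iint(X_h-X_0)\,\dd\bar\chi\,\dd\chi\Big\|_\PP\le\iint\|X_h-X_0\|_\PP\,\dd|\chi|\,\dd|\chi|\longrightarrow0 .
\end{equation}
Thus \eqref{avg} converges in mean square to $\iint X_0\,\dd\bar\chi\,\dd\chi$. By \eqref{a}, this is the right-hand side of \eqref{limit}, because
\[
\iint e^{\ii s(u-v)\cdot\xi}\,\dd\bar\chi(u)\,\dd\chi(v)=|\hat\chi(s\xi)|^2. \qedhere
\]
\end{proof}

\begin{remark}
Suppose that $\int|u|^{n/2}\,\dd|\chi|(u)<\infty$, as is the case in (a) and (b). Then the error in \eqref{limit} is $O(h^{n/2})$ in the norm $\|\cdot\|_\PP$. To see this, let $r>0$ be the distance from the $x$-projection of $\supp p$ to $\R^n\setminus\Omega$. If $|u|,|v|<r/\eps$, the sum in \eqref{mean} extends to $\Z^n$. The functions $a(\cdot,z)$, $z\in\R^n$, form a bounded set in the Schwartz class, so Poisson summation gives $\E X_h-X_0=O(h^\infty)$ uniformly for such $(u,v)$. The remaining pairs have $|\chi|\otimes|\chi|$ measure $O(h^{n/2})$ by Markov's inequality, and $\E X_h-X_0$ is bounded there. The claim now follows from \eqref{var} and the inequality in \eqref{mink}.
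\end{remark}

\subsection{The sinc interpolation}
Sampling exactly at the Nyquist rate calls for the sinc kernel, which is not integrable. As noted in \cite[section~5.1]{ST}, it falls outside the theory developed there. We can reach it from Theorem~\ref{thm} by density.

\begin{corollary}
Under Hypothesis~\ref{hyp}, \eqref{limit} holds for every $\chi\in L^2(\R^n)$, with $f_h$ as in \eqref{two}.
\end{corollary}

\begin{proof}
Write $f_h[\chi]=\sum_k\bm f_k\chi_k$, where $\chi_k(x)=\chi(x/\eps-k)$. Then $|(\chi_k,\chi_l)|\le\eps^n\|\chi\|^2$. The expectation $\E(\bm f_k\bm f_l\bm f_{k'}\bm f_{l'})$ vanishes unless the four indices are equal in pairs. Hence
\begin{equation}\label{four}
\E\|f_h[\chi]\|^4\le3M\,(\#K(h))^2\eps^{2n}\|\chi\|^4\le C\|\chi\|^4 .
\end{equation}
By \eqref{decay}, the kernel of $\pw$ is bounded by $C\eps^{-n}\langle(x-y)/\eps\rangle^{-n-1}$. By Young's inequality, $\pw$ is then bounded on $L^2$ uniformly in $h$. Denote the left-hand side of \eqref{limit} by $L_h(\chi)$. For $\psi\in L^1\cap L^2$, we get
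\[
|L_h(\chi)-L_h(\psi)|\le C\|f_h[\chi-\psi]\|\big(\|f_h[\chi]\|+\|f_h[\psi]\|\big).
\]
The Cauchy--Schwarz inequality and \eqref{four} turn this into
\[
\|L_h(\chi)-L_h(\psi)\|_\PP\le C\|\chi-\psi\|\big(\|\chi\|+\|\psi\|\big),
\]
with $C$ independent of $h$, $\chi$ and $\psi$. By Plancherel's theorem, the difference of the corresponding right-hand sides of \eqref{limit} obeys the same bound. Apply Theorem~\ref{thm} to $\psi$, and let $\psi\to\chi$ in $L^2$.
\end{proof}

For $\chi(x)=\prod_j\sin(\pi x_j)/(\pi x_j)$, the transform $\hat\chi$ is the characteristic function of $[-\pi,\pi]^n$. Over each point of $\Omega$, the variance $\sigma^2$ is then spread uniformly over the Nyquist box $[-\pi/s,\pi/s]^n$.

\begin{thebibliography}{9}

\bibitem{AKW}
A.~Abhishek, A.~Katsevich, and J.~W. Webber.
Local reconstruction analysis of inverting the Radon transform in the plane from noisy discrete data.
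\emph{SIAM J. Imaging Sci.}, 18, 2025. arXiv:2403.12909.

\bibitem{CdV}
Y.~Colin de Verdi\`ere.
Semiclassical analysis and passive imaging.
\emph{Nonlinearity}, 22:R45--R75, 2009. arXiv:0803.2436.

\bibitem{DP}
R.~Dahlhaus and W.~Polonik.
Empirical spectral processes for locally stationary time series.
\emph{Bernoulli}, 15:1--39, 2009. arXiv:0902.1448.

\bibitem{K}
A.~Katsevich.
Analysis of reconstruction from noisy discrete generalized Radon data.
arXiv:2405.13269, 2024.

\bibitem{Macia}
F.~Maci\`a.
Wigner measures in the discrete setting: high-frequency analysis of sampling and reconstruction operators.
\emph{SIAM J. Math. Anal.}, 36:347--383, 2004. arXiv:math/0307313.

\bibitem{S}
P.~Stefanov.
Semiclassical sampling and discretization of certain linear inverse problems.
\emph{SIAM J. Math. Anal.}, 52:5554--5597, 2020.

\bibitem{ST}
P.~Stefanov and S.~Tindel.
Sampling linear inverse problems with noise.
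\emph{Asymptot. Anal.}, 132:331--382, 2023. Statement numbers refer to arXiv:2011.13489.

\bibitem{Whittle}
P.~Whittle.
Bounds for the moments of linear and quadratic forms in independent variables.
\emph{Theory Probab. Appl.}, 5:302--305, 1960.

\bibitem{Z}
M.~Zworski.
\emph{Semiclassical Analysis}. Graduate Studies in Mathematics 138, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
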